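\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\up}{\operatorname{up}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{q}{Question}}

\title{Unavoidable patterns in sequence games: winning strategies beyond the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pegden's sequence game two players build a sequence together, and the first tries to keep a given pattern out of it. Pegden asked whether the first player can avoid every avoidable pattern, and whether a bounded alphabet suffices for the patterns he can avoid. We show that both answers are no. We also determine all periodic orders of play for which Zimin's characterization of unavoidable patterns remains true: if the players make $s$ and $t$ moves in turn, it is true exactly when $s>t$. In the other direction, we give an explicit strategy which avoids any locked pattern against any bias.
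\end{abstract}

\section{Introduction}

The theory of pattern avoidance begins with Thue's infinite ternary sequence containing no block $XX$ \cite{thue}. A \emph{pattern} is a word whose letters are called variables. A word \emph{matches} the pattern $p$ if it equals $h(p)$ for some substitution $h$ of nonempty blocks for the variables. The pattern is \emph{avoidable} if there is an infinite sequence over a finite alphabet in which no factor (consecutive subword) matches it. The least size of such an alphabet is the \emph{index} of $p$. The basic theorem of the subject identifies the avoidable patterns. Let $Z_1=X_1$ and $Z_{n+1}=Z_nX_{n+1}Z_n$.

\begin{theorem}[Bean, Ehrenfeucht and McNulty \cite{bem}; Zimin \cite{zimin}]
A pattern with $n$ variables is unavoidable if and only if some factor of $Z_n$ matches it.\qed
\label{t.zimin}
\end{theorem}

Pegden \cite{pegden} introduced an adversary. In his \emph{$c$-ary sequence game}, Players 1 and 2 alternately append symbols from an alphabet of size $c$. Since Player 2 can always repeat the last symbol, a match counts only when all of its blocks have length at least 2. Using his Lefthanded Local Lemma, Pegden proved that 37 symbols let Player 1 avoid $XX$. He also proved that 429 symbols let him avoid any pattern with no \emph{isolated} variable, that is, no variable occurring just once.

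The result for $XX$ is now well understood. The number 37 was lowered to 6 by Grytczuk, Kozik and Micek \cite{gkm} and to 4 by Rosenfeld \cite{ros}. Grytczuk, Kosi\'nski and Zmarz \cite{gkz} found an explicit strategy, and Rosenfeld \cite{ros26} has recently treated an adversary who chooses lists of three symbols. Patterns with isolated variables are a different matter, and they are the subject of the last question in \cite{pegden}. It asks which patterns Player 1 can avoid, and raises two specific possibilities:
\begin{itemize}
\item that Theorem \ref{t.zimin} holds unchanged for the game;
\item that one fixed alphabet suffices for every pattern Player 1 can avoid.
\end{itemize}
To our knowledge both have remained open. We show that both are false.

The first fails by the narrowest of margins, as we can see by allowing other orders of play. A \emph{schedule} is a nonempty set $T\subseteq\Z_m$, where $m\geq2$. Positions are numbered $0,1,2,\dots$; Player 1 fills those whose residue modulo $m$ is in $T$, and Player 2 fills the rest. The $(s:t)$ game has $m=s+t$ and $T=\{0,\dots,s-1\}$. We say that Player 1 \emph{avoids} $p$ if he has a strategy under which no factor matches $p$ with all blocks of length at least $m$. For the $(1:1)$ game this is Pegden's definition. The least $c$ for which he can do so is the \emph{game index} of $p$. Player 2 \emph{forces} $p$ if he has a strategy which always produces such a match.

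\begin{theorem}
Let $T\subseteq\Z_m$ be a schedule.
\begin{enumerate}
\item[(a)] If $T-T=\Z_m$, then Player 1 avoids every avoidable pattern, given a large enough alphabet.
\item[(b)] If $T-T\neq\Z_m$, then on every finite alphabet Player 2 forces
\[
p^*=ABACD\,X\,BCEA\,Y\,BCDEA,
\]
with blocks as long as he likes, although $p^*$ has index at most $4$.
\end{enumerate}
In particular, Theorem \ref{t.zimin} holds for the $(s:t)$ game if and only if $s>t$.
\label{t.main}
\end{theorem}

Player 1's share of the moves is thus not the deciding factor. Half of them are not enough in the $(1:1)$ game. On the other hand, there are sets $T$ of size $O(\sqrt m)$ with $T-T=\Z_m$.

One might now guess that isolated variables are generally fatal to Player 1. Our second result shows that they are not. It is best stated for formulas, as in \cite{cas}. A \emph{formula} is a nonempty finite list of patterns, called \emph{fragments} and separated by dots. An \emph{occurrence} of it in a sequence is a single substitution which turns every fragment into a factor. The formula \emph{of} a pattern is obtained by cutting the pattern at its isolated variables. For instance, the formula of $p^*$ is $ABACD.BCEA.BCDEA$. A match of a pattern gives an occurrence of its formula.

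The \emph{adjacency graph} of a formula has two vertices $X_L$ and $X_R$ for each variable $X$, and an edge joining $X_R$ to $Y_L$ whenever $XY$ is a factor of a fragment. The formula is \emph{locked} if $X_L$ and $X_R$ lie in the same component for every $X$. It is \emph{nice} \cite{or} if every variable appears at least twice in some fragment. We apply these words to a pattern when they apply to its formula. Baker, McNulty and Taylor \cite{bmt} showed that locked patterns have index at most 4. Their formula $AB.AC.BA.CA.CB$ has index exactly 4, and it repeats no variable within a fragment.

\begin{theorem}
For any schedule and any $n$, there is an alphabet on which Player 1 has an explicit strategy preventing every occurrence, with blocks of length at least $m$, of every locked or nice formula of total length at most $n$.
\label{t.locked}
\end{theorem}

Pegden compared his question with Grytczuk's conjecture \cite{gry} that avoidable patterns can be avoided on graphs of bounded degree. Ochem and Rosenfeld \cite{or} disproved that conjecture with the pattern $ABACADABCA$. This pattern is locked, so Player 1 avoids it against any bias. Their example therefore does not settle the question for games.

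Theorem \ref{t.locked} gives the complete answer for two families of patterns.

\begin{corollary}
Suppose that the formula of $p$ has at most three variables, or that all of its fragments have length at most two. Then, for any schedule, Player 1 avoids $p$ on some alphabet if and only if $p$ is avoidable.
\label{c.small}
\end{corollary}

The alphabets in Theorem \ref{t.locked} are very large. Our last result shows that they must grow, which disposes of the second possibility above.

\begin{theorem}
Suppose that $T-T\neq\Z_m$, as in the $(1:1)$ game. Then there are patterns of index at most $4$ whose game index is finite and arbitrarily large.
\label{t.index}
\end{theorem}

We do not obtain a full list of the patterns Player 1 can avoid in the $(1:1)$ game. Our results place that class strictly inside the class of avoidable patterns, while showing that it contains all the locked and nice ones.

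No probability is used in the proofs. Player 2 wins by making two copies of Player 1 play against each other. Player 1 wins, when he can, by noticing that this is being done to him.

\section{An easier game}
\label{s.easy}

We start with the situations in which Player 1 can simply import a sequence from the classical theory. The first shows that one move of foresight would make Pegden's first possibility true. It uses the difference trick from Section 7 of \cite{pegden}.

\begin{theorem}
If Player 2 must announce each move before Player 1 makes the preceding one, then Player 1 avoids every avoidable pattern in the $(1:1)$ game, given a large enough alphabet.
\end{theorem}
\begin{proof}
Let $W_0W_1\dots$ avoid $p$ over $c_0$ symbols, and identify pairs of these symbols with elements of $\Z_q$, where $q=c_0^2$. Play with symbols $(a,b)\in\Z_q^2$. At an even position $n$, Player 1 knows $b_{n-1}$ and $a_{n+1}$, so he can arrange that $a_i-b_{i-1}=(W_{i-1},W_i)$ for all $i\geq1$. Any block of length at least 2 then determines the block of $W$ in the same positions. A match in the game would therefore give a match in $W$.
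\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(a)]
Let $W$ be as above. At each of his positions $n$, Player 1 writes $(n\bmod m,W_i,W_{i+1})$, where $i=\lfloor n/m\rfloor$. This takes $mc_0^2$ symbols.

Suppose that a block of length $k\geq m$ starts both at $n$ and at $n'$. Since $n-n'\in T-T$ modulo $m$, there is an offset $o<m$ such that $n+o$ and $n'+o$ both belong to Player 1. Comparing the symbols there gives $n\equiv n'\pmod m$.

Associate to the interval $[n,n+k)$ the nonempty word formed by the $W_i$ with $im\in[n,n+k)$. Each such $im$ is at distance less than $m$ from a position of Player 1 inside the interval, and the symbol in that position records $W_i$. Thus equal blocks receive equal words. Consecutive intervals receive consecutive factors of $W$, so a match of $p$ in the game would give one in $W$.
\end{proof}

We also need a particular sequence on four symbols, of the kind used in \cite{bmt}. For $r\geq1$, let
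\[
\kappa(r)=\bigl(r\bmod 2,\ r'\bmod 4\bigr),\qquad\text{where $r'$ is the odd part of $r$.}
\]
Its factors reveal where they are, so we think of it as a clock.

\begin{lemma}
Equal factors of $\kappa$ of length at least $2^j$ start at positions which are congruent modulo $2^{j+1}$.
\label{l.clock}
\end{lemma}
\begin{proof}
For $j=0$, use the first coordinate. Equal factors of length $2^{j+1}$ start at positions congruent modulo $2^{j+1}$, by induction. At some common offset they therefore both contain a position $r\equiv2^j\pmod{2^{j+1}}$. The second coordinate of $\kappa(r)$ determines such an $r$ modulo $2^{j+2}$.
\end{proof}

\begin{lemma}
The sequence $\kappa$ contains no occurrence of $ABACD.BCEA.BCDEA$, and none of any locked formula.
\label{l.four}
\end{lemma}
\begin{proof}
Consider an occurrence of the first formula, and write $\abs V$ for the length of the block substituted for $V$. Choose $j$ with
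\[
2^j\leq\min(\abs A,\abs B,\abs D)<2^{j+1},
\]
and work modulo $2^{j+1}$. By Lemma \ref{l.clock}, each of $A,B,D$ has a well-defined starting residue, and hence a well-defined ending residue.

The factors $ACD$ and $BCD$ show that $A$ and $B$ end at the same residue. The factor $BA$ shows that $B$ ends where $A$ starts. Hence $\abs A\equiv0$. The factor $ABA$ then gives $\abs B\equiv0$. Finally, comparing the distances from $B$ to $A$ in $BCEA$ and $BCDEA$ gives $\abs D\equiv0$. This contradicts the choice of $j$.

For a locked formula, choose $j$ in the same way from the shortest of all the blocks. Label $V_L$ and $V_R$ by the starting and ending residues of $V$. The labels are constant on components of the adjacency graph. So every block has length divisible by $2^{j+1}$, again a contradiction.
\end{proof}

Why can Player 1 not run such a clock in the $(1:1)$ game? The argument above relies on the fact that the same block cannot follow two different clock readings. But suppose that in one position Player 1 is about to move, and in another Player 2 is. Player 2 can pass Player 1's moves back and forth between the two positions. This gives them a common continuation, whatever the clocks say.

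\section{The Steering Lemma}
\label{s.steer}

To exploit this idea, Player 2 must also be able to return to situations he has seen before. We arrange this by passing to a minimal closed invariant set, just as one passes to a uniformly recurrent sequence in the classical theory.

Fix a schedule $T$, an alphabet of size $c$, and a strategy $\sigma$ for Player 1. To each finite word $u$ consistent with $\sigma$, associate the pair
\[
\bigl(\abs u\bmod m,\ \{w: uw\text{ is consistent with }\sigma\}\bigr).
\]
Such pairs lie in the compact space $\Z_m\times\{0,1\}^{[c]^*}$. Let $\Omega$ be the closure of the set of all of them.

For $s=(\varphi,\mathcal L)\in\Omega$, we call $\varphi$ the \emph{phase} of $s$, and we call the words of $\mathcal L$ \emph{playable} from $s$. For a playable word $w$, put
\[
s\cdot w=\bigl(\varphi+\abs w,\ \{w':ww'\in\mathcal L\}\bigr).
\]
The set of points from which $w$ is playable is open and closed, and $s\mapsto s\cdot w$ is continuous on it. Consequently $s\cdot w\in\Omega$. The rules of the game also pass to limits: prefixes of playable words are playable, some symbol is playable from every point, and every symbol is playable from a point whose phase is not in $T$.

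By compactness and Zorn's lemma, there is a minimal nonempty closed set $\Omega_0\subseteq\Omega$ which is invariant under playing words. We call its elements \emph{situations}. Situations of every phase exist.

\begin{lemma}[\textbf{Steering Lemma}]
Let $L\geq1$, and let $s,s'$ be situations.
\begin{enumerate}
\item[(i)] If $w_1,\dots,w_k$ are playable from $s'$, then there is a word $u$ with $\abs u\geq L$ such that $uw_1,\dots,uw_k$ are all playable from $s$.
\item[(ii)] If the phases of $s$ and $s'$ differ by an element outside $T-T$, then there is an infinite word all of whose prefixes are playable from both.
\item[(iii)] If each of $w_1,\dots,w_k$ is playable from some situation, then some play consistent with $\sigma$ has a factor $w_1u_1w_2\cdots u_{k-1}w_k$ with all $\abs{u_i}\geq L$.
\end{enumerate}
\label{l.steer}
\end{lemma}
\begin{proof}
For (i), first play any $L$ symbols from $s$, reaching $s_1$. The closure of the set of points $s_1\cdot w$ is nonempty, closed and invariant, so it is $\Omega_0$. Some $s_1\cdot w$ therefore lies in the neighborhood of $s'$ from which all the $w_i$ are playable.

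For (ii), note that the two phases are never both in $T$, however many symbols have been played. So at each step, every symbol is playable from one of the two situations, and some symbol is playable from the other.

For (iii), repeated use of (i) shows that a word of the required form is playable from a situation. Playability is an open condition, so this word is also playable after an actual finite play.
\end{proof}

Player 2's goal of producing a match is reached after finitely many moves, if at all. The game is therefore determined \cite{gs}. By (iii), to prove that he forces a pattern whose fragments are separated by isolated variables, it suffices to do the following for each $\sigma$: find one substitution which makes every fragment playable from some situation.

\section{Patterns Player 2 can force}

In this section we fix $d\in\Z_m\setminus(T-T)$, together with a strategy $\sigma$ and its set of situations.

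\subsection{An avoidable pattern can be forced}

\begin{proof}[Proof of Theorem \ref{t.main}(b)]
The index of $p^*$ is at most 4 by Lemma \ref{l.four}. Fix $L\geq m$. We choose blocks $\alpha,\beta,\gamma,\delta,\eta$ for $A,B,C,D,E$, all of length at least $L$.

Take any situation $s$, and let $\alpha$ be playable from $s$, with $\abs\alpha\geq L$ and $\abs\alpha\equiv d\pmod m$. By Lemma \ref{l.steer}(ii), some infinite word $\xi$ is playable from both $s$ and $s\cdot\alpha$. Let $s_n$ be the situation reached from $s$ by playing the first $n$ symbols of $\xi$, and let $s^*$ be the limit of a convergent subsequence of $(s_n)$.

By Lemma \ref{l.steer}(i), there is a word $\eta$ with $\abs\eta\geq L$ such that $\eta\alpha$ is playable from $s^*$. Then $\eta\alpha$ is playable from $s_n$ for infinitely many $n$. Choose two such values, $n\geq L$ and $n'\geq n+L$. Let $\gamma$ consist of the first $n$ symbols of $\xi$, and let $\delta$ consist of the next $n'-n$. The three words
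\[
\alpha\gamma\delta,\qquad\gamma\eta\alpha,\qquad\gamma\delta\eta\alpha
\]
are now all playable from $s$.

Finally, apply Lemma \ref{l.steer}(i) once more to obtain $\beta$, with $\abs\beta\geq L$, such that
\[
\beta\alpha\gamma\delta,\qquad\beta\gamma\eta\alpha,\qquad\beta\gamma\delta\eta\alpha
\]
are playable from $s\cdot\alpha$. The first of these shows that $\alpha\beta\alpha\gamma\delta$ is playable from $s$. We have realized $ABACD$, $BCEA$ and $BCDEA$, so Player 2 forces $p^*$.

For the last assertion of the theorem, the set $T=\{0,\dots,s-1\}$ satisfies $T-T=\Z_{s+t}$ exactly when $2s-1\geq s+t$. It remains to note that Player 1 can never avoid an unavoidable pattern. Indeed, cut the play into consecutive words of length $m$ and regard these as symbols. The resulting sequence contains a match.
\end{proof}

\subsection{Locked patterns can require many symbols}

We next prove Theorem \ref{t.index}, assuming Theorem \ref{t.locked}. Locked patterns have index at most 4 by Lemma \ref{l.four}, and finite game index by Theorem \ref{t.locked}. It is thus enough to find, for each $c$, a locked pattern which Player 2 forces on every alphabet of size at most $c$.

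\begin{proof}[Proof of Theorem \ref{t.index}]
Fix $k\geq m$ with $k\equiv d\pmod m$. Let $(M,\circ)$ be the direct product of all structures $(\{1,\dots,n\},\circ)$, where $1\leq n\leq c^k$ and $\circ$ is any binary operation. Then $M$ is finite, and it has a homomorphism to every nonempty set of at most $c^k$ elements with a binary operation.

Take variables $A_u$, $B_u$ and $C_{uv}$ for $u,v\in M$, and the fragments
\begin{equation}
A_vB_vA_vC_{uv}\qquad\text{and}\qquad B_uC_{uv}A_{u\circ v}\qquad(u,v\in M).
\label{e.frag}
\end{equation}
In the adjacency graph, $(C_{uv})_L$ is joined to $(A_v)_R$ and $(B_u)_R$. So all vertices of these three kinds lie in one component. Moreover $(B_v)_L$ is joined to $(A_v)_R$, $(A_v)_L$ to $(B_v)_R$, and $(C_{uv})_R$ to $(A_{u\circ v})_L$. Thus the graph is connected. Separating the fragments by isolated variables gives a locked pattern.

Now consider any strategy on at most $c$ symbols. Let $\mathcal W$ be the set of words of length $k$ which are playable from some situation of phase 0. For each $a\in\mathcal W$, choose such a situation $s_a$.

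For $a,b\in\mathcal W$, Lemma \ref{l.steer}(ii) gives a word $\gamma_{ab}$ of length $m$ which is playable from both $s_a$ and $s_b\cdot b$. The situation $s_a\cdot\gamma_{ab}$ has phase 0, so we may choose a word $a\circ b\in\mathcal W$ playable from it. This defines a binary operation on $\mathcal W$.

For each $a$, the words
\[
\gamma_{ab}(a\circ b)\qquad\text{and}\qquad a\gamma_{ba}\qquad(b\in\mathcal W)
\]
are playable from $s_a$. By Lemma \ref{l.steer}(i), there is a word $\beta_a$ of length at least $m$ such that all of them are playable from $s_a\cdot a\beta_a$.

Let $\phi:M\to\mathcal W$ be a homomorphism. Substitute $\phi(u)$ for $A_u$, $\beta_{\phi(u)}$ for $B_u$, and $\gamma_{\phi(u)\phi(v)}$ for $C_{uv}$. With $a=\phi(u)$ and $b=\phi(v)$, the two fragments in (\ref{e.frag}) become
\[
b\,\beta_b\,b\,\gamma_{ab}\qquad\text{and}\qquad\beta_a\gamma_{ab}(a\circ b).
\]
These are playable from $s_b$ and from $s_a\cdot a$, respectively. Hence Player 2 forces the pattern.
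\end{proof}

\section{The Bookkeeping Lemma}
\label{s.book}

Player 1 cannot prevent the same block from following two different pasts. He can, however, make it leave a trace. He regularly announces his version of the recent past. If a block is played in two phases after different pasts, then each copy of Player 1 reads the announcements of the other, and one of them finds a discrepancy. He responds by raising a counter above everything in either version. Once the announcements concern only the inside of the block, they agree, and the counter stays where it is.

The counters must take finitely many values, although it must always be possible to raise them. The next lemma provides such values. Digraphs with this property were found by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{ahl}, using a theorem of Haight \cite{haight}. We include a short parity proof, similar in spirit to the constructions of \cite{bhs}.

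\begin{lemma}
For all $k,g\geq1$ there are a finite set $Q$ and a map $\up:Q^k\to Q$ such that the digraph with arcs $u_i\to\up(u_1,\dots,u_k)$, $1\leq i\leq k$, has no directed closed walk of length between $1$ and $g$.
\label{l.up}
\end{lemma}
\begin{proof}
Let $Q$ consist of the vectors over $\Z_2$ whose coordinates are the pairs $(\pi,r)$, where $1\leq\ell\leq g$, $\pi=(\pi_0,\dots,\pi_{\ell-1})\in[k]^\ell$, and $r\in\Z_\ell$. Define
\[
\up(u_1,\dots,u_k)(\pi,r+1)=u_{\pi_r}(\pi,r)+\mathbf 1_{r=0}.
\]
Suppose that $v_0\to v_1\to\dots\to v_\ell=v_0$, and let $\pi_r$ be the place occupied by $v_r$ in a tuple producing $v_{r+1}$. Then $v_{r+1}(\pi,r+1)=v_r(\pi,r)+\mathbf 1_{r=0}$ for every $r$. Going once around the walk gives $v_0(\pi,0)=v_0(\pi,0)+1$, which is impossible.
\end{proof}

For a nonempty set $X\subseteq Q$ with at most $k$ elements, we define $\up(X)$ by listing $X$ in a fixed order, with repetitions if necessary. Thus $u\to\up(X)$ for all $u\in X$.

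In the next statement, the \emph{cut} $n$ is the point just before position $n$.

\begin{lemma}[\textbf{Bookkeeping Lemma}]
For all $m\geq2$ and $R\geq1$, there is an alphabet on which Player 1 has a strategy in the $(1:m-1)$ game with the following property. For every resulting play and every $\ell\geq m$, one can assign a state $S(n)$ to each cut $n$, and define a relation $\prec$ on states with no cycle of length at most $R$, so that:
\begin{enumerate}
\item[(i)] if $k\geq\ell$ and the intervals $[n,n+k)$ and $[n',n'+k)$ carry the same block, then $S(n+k)=S(n'+k)$;
\item[(ii)] if in addition $S(n)\neq S(n')$, then $S(n)\prec S(n+k)$ and $S(n')\prec S(n+k)$;
\item[(iii)] $S(n)\neq S(n')$ whenever $\ell\leq n'-n\leq R\ell$.
\end{enumerate}
\label{l.book}
\end{lemma}

\begin{proof}
Take $Q$ from Lemma \ref{l.up}, for tuples of length $17m^3$ and with $g=16R+1$. Player 1 runs one copy of the same procedure at each \emph{level} $j=0,1,2,\dots$. At level $j$ we write
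\[
N=4^j,\qquad\lambda=mN,\qquad\delta=\lambda-m.
\]
He will send one packet every $\lambda$ positions, with delay $\delta$. The \emph{class} of a position is its residue modulo $m$, so Player 1 owns class 0.

\medskip\noindent\textbf{The alphabet.}
A \emph{message} is a vector in $Q^{\Z_m}$. A level-$j$ \emph{record} is a set of at most $4m$ pairs, each consisting of an \emph{age} in $\{1,\dots,2\lambda\}$ and a message. A level-$j$ \emph{packet} consists of a message and a record.

There are at most $\abs Q^m(2\lambda\abs Q^m+1)^{4m}$ level-$j$ packets, and this is a polynomial in $2^j$. We can therefore fix a finite set $\Sigma$ and, for every $j\geq1$, a map from $\Sigma^{2^j}$ onto the level-$j$ packets.

A symbol of the game is a triple: a value of $\kappa$ (the \emph{clock entry}), a level-0 packet, and an element of $\Sigma$.

\medskip\noindent\textbf{Reading packets.}
At level 0, every position is a \emph{beat}, and it carries the packet written in its symbol.

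At level $j\geq1$, a position $b\geq\delta$ is a \emph{beat} if the $N$ symbols in positions
\[
b-\delta,\quad b-\delta+m,\quad\dots,\quad b
\]
have clock entries $\kappa(iN+1),\dots,\kappa(iN+N)$ for some $i\geq0$. Number these symbols $r=1,\dots,N$. The beat carries the packet encoded by the $\Sigma$-entries of the $2^j$ symbols with $r\equiv2^{j-1}\pmod{2^j}$.

These definitions make no reference to who wrote the symbols. At every level,
\begin{equation}
\parbox{0.8\textwidth}{whether $b$ is a beat, and which packet it carries, depend only on the block in positions $[b-\delta,b]$.}
\label{e.local}
\end{equation}

Two beats in the same class are more than $\lambda/2$ apart. This is clear at level 0. At a higher level, suppose that they are $zm$ apart, with $0<z\leq N/2$. Their lists of clock entries then overlap in at least $N/2$ terms, and Lemma \ref{l.clock} gives $z\equiv0\pmod N$, a contradiction. Hence each interval $[n-\lambda,n)$ contains at most $2m$ beats.

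We may therefore define the \emph{history} at the cut $n$ to be the record
\[
H(n)=\{(n-b,\text{ the message carried by }b):\ b\in[n-2\lambda,n)\text{ is a beat}\}.
\]
Call a beat $b$ \emph{false} if the record it carries is different from $H(b-\delta)$.

\medskip\noindent\textbf{The strategy.}
Player 1's $r$th move, which is in position $(r-1)m$, has clock entry $\kappa(r)$. At every cut $n=i\lambda$ he \emph{composes} a level-$j$ packet, by the rule given below.

If $j=0$, he writes the packet in position $n$. If $j\geq1$, he encodes it in the $\Sigma$-entries of his moves $r$ with $iN<r\leq iN+N$ and $r\equiv2^{j-1}\pmod{2^j}$. Each $r$ satisfies this congruence for exactly one $j\geq1$, so the levels do not interfere. By Lemma \ref{l.clock}, the beats in class 0 are exactly the positions $i\lambda+\delta$, and the beat $i\lambda+\delta$ carries the packet composed at $i\lambda$.

The record composed at the cut $n$ is $H(n)$. Thus beats in class 0 are never false. To compose the message, let $X\subseteq Q$ be the set of all coordinates of:
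\begin{itemize}
\item his previous message at this level (a fixed arbitrary message if $n=0$);
\item the messages carried by beats in $[n-4\lambda,n)$;
\item the messages listed in the records carried by beats in $[n-\lambda,n)$.
\end{itemize}
Then $\abs X\leq m+8m^2+8m^3\leq17m^3$. Coordinate $d\in\Z_m$ of the new message is set to $\up(X)$ if $d=0$, or if $[n-\lambda,n)$ contains a false beat in class $d$. Otherwise it keeps its previous value. In particular, whenever a coordinate changes, it moves along an arc of $Q$.

\medskip\noindent\textbf{The states.}
Given $\ell\geq m$, use level 0 if $\ell<16m$. Otherwise use the level $j\geq1$ for which $4\lambda\leq\ell<16\lambda$. In both cases,
\[
\lambda+\delta\leq\ell<16\lambda.
\]
Let $S(n)$ be the set of pairs in $H(n)$ whose age is at most $\lambda$. The \emph{entries} of a state are the coordinates of its messages. Write $S\prec S'$ if some entry of $S'$ can be reached from every entry of $S$ by a directed walk of length between 1 and 5. A cycle of length at most $R$ in this relation would give a closed walk of length at most $5R\leq g$ in $Q$, so there is none.

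By (\ref{e.local}), the state $S(n+k)$ depends only on the block in positions $[n+k-\lambda-\delta,n+k)$. This proves (i).

For (iii), let $e$ be the multiple of $\lambda$ in $[n,n+\lambda)$. Coordinate 0 of the message composed at $e$ is an out-neighbor of every entry of $S(n)$. This message is carried by the beat $e+\delta<n'$. Hence the last class-0 beat before $n'$, whose message belongs to $S(n')$, was composed at $e$ or at one of the next $16R$ compositions. Coordinate 0 moves along an arc at each composition. So some entry of $S(n')$ can be reached from every entry of $S(n)$ by a walk of length between 1 and $16R+1$. If $S(n)=S(n')$, this gives a forbidden closed walk.

It remains to prove (ii). Let $n+o$ and $n'+o'$ be the multiples of $\lambda$ in $[n,n+\lambda)$ and $[n',n'+\lambda)$. In view of (i), the statement is symmetric in $n$ and $n'$, so we may assume that $o'\leq o$.

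The packet composed at $n'+o'$ is read from positions $[n'+o',n'+o'+\delta]$, which lie in the second copy of the block. By (\ref{e.local}), the position
\[
b=n+o'+\delta
\]
of the first copy is a beat carrying the same packet. Its record is $H(n'+o')$. We can recover $S(n')$ from this record by taking the pairs with ages in $(o',o'+\lambda]$ and subtracting $o'$ from each age. The same operation applied to $H(n+o')$ gives $S(n)$. Since $S(n)\neq S(n')$, the beat $b$ is false. Its class $d$ is therefore nonzero, and in particular $o'<o$.

Let $e$ be the multiple of $\lambda$ in $(b,b+\lambda]$. Then $n<e<n+3\lambda$, and we claim that
\begin{equation}
e+\delta<n+k.
\label{e.inside}
\end{equation}
At level 0 we have $\delta=0$ and $e=n+o<n+m\leq n+k$. At higher levels, $e+\delta<n+4\lambda\leq n+k$.

The set $X$ used at the cut $e$ contains all entries of $S(n)$, since $[n-\lambda,n)\subseteq[e-4\lambda,e)$. It also contains all entries of $S(n')$, since these are listed in the record carried by $b$. As $b$ is false, coordinate $d$ of the message composed at $e$ is an out-neighbor of every entry of both states.

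We now show that this coordinate soon stops changing. Let $b_1$ be a beat in class $d$ with $n+4\lambda\leq b_1<n+k$. The corresponding position $b_1'=b_1+n'-n$ of the second copy is a beat with the same packet. It is in class 0, so its record is $H(b_1'-\delta)$. By (\ref{e.local}), the history $H(b_1-\delta)$ depends only on the block in positions $[b_1-2\delta-2\lambda,b_1-\delta)$, and these positions lie inside the first copy. Hence $H(b_1-\delta)=H(b_1'-\delta)$, and $b_1$ is not false.

It follows that among the compositions at cuts in $(e,n+k]$, only those before $n+5\lambda$ can change coordinate $d$. There are at most four of these. By (\ref{e.inside}), the last class-0 beat before $n+k$ was composed at $e$ or later, and its message belongs to $S(n+k)$. Coordinate $d$ of that message can thus be reached from every entry of $S(n)$ and of $S(n')$ by a walk of length between 1 and 5. This proves (ii).
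\end{proof}

\section{Patterns Player 1 can avoid}

\subsection{Locked and nice formulas}

\begin{proof}[Proof of Theorem \ref{t.locked}]
It suffices to treat the $(1:m-1)$ game. For a general schedule, Player 1 chooses one residue in $T$, makes his other moves arbitrarily, and regards them as moves of Player 2. An imaginary initial segment of play shifts the chosen residue to 0.

Let him use the strategy of Lemma \ref{l.book} with $R=n$. Suppose that a formula of total length at most $n$ has an occurrence $h$ with all blocks of length at least $m$. Fix a location in the play for each fragment.

Suppose first that the formula is nice. Let $X$ be a variable whose block is longest, and take $\ell=\abs{h(X)}$. Some fragment contains $X$ twice. The two copies of $h(X)$ end at cuts whose distance is between $\ell$ and $n\ell$. By (i) these cuts have the same state, and by (iii) they do not.

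Now suppose that the formula is locked, and let $\ell$ be the length of the shortest block. By (i), all copies of $h(X)$ end in the same state, which we denote by $\rho(X)$. The \emph{left states} of $X$ are the states at the cuts where its copies begin, in the chosen locations. Call $X$ \emph{split} if it has more than one left state. By (ii),
\begin{equation}
S\prec\rho(X)\qquad\text{for every left state $S$ of a split variable $X$.}
\label{e.rise}
\end{equation}

Label each vertex $X_R$ of the adjacency graph by $\rho(X)$. If $X$ is not split, label $X_L$ by its unique left state. Whenever $Y_R$ is adjacent to $X_L$, the state $\rho(Y)$ is a left state of $X$. In particular, adjacent labeled vertices have the same label.

Let $X_0$ have a block of length $\ell$, and let $K$ be the component containing $(X_0)_L$ and $(X_0)_R$. If all vertices of $K$ were labeled, then $h(X_0)$ would begin and end in the same state, contrary to (iii). So the set
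\[
\mathcal S=\{X:\ X\text{ is split and }X_L\in K\}
\]
is nonempty.

Take any $X\in\mathcal S$. Since the formula is locked, $X_R\in K$. Follow a shortest path from $X_R$ to an unlabeled vertex. That vertex is $X'_L$ for some $X'\in\mathcal S$, and all earlier vertices of the path have label $\rho(X)$. Thus $\rho(X)$ is a left state of $X'$, and (\ref{e.rise}) gives $\rho(X)\prec\rho(X')$. As $\abs{\mathcal S}\leq n$, repeating this step produces a cycle of length at most $n$ in $\prec$. This is a contradiction.
\end{proof}

\subsection{Two families for which nothing changes}

\begin{proof}[Proof of Corollary \ref{c.small}]
We have already seen that Player 1 cannot avoid an unavoidable pattern. So let $p$ be avoidable. Then its formula $f$ is avoidable as well \cite{cas}.

Say that a formula $f'$ \emph{divides} $f$ if some substitution of nonempty words turns every fragment of $f'$ into a factor of a fragment of $f$. In that case, an occurrence of $f$ with blocks of length at least $m$ gives such an occurrence of $f'$. By Theorem \ref{t.locked}, it suffices to find a locked or nice formula which divides $f$.

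Clark \cite{clark} (see also \cite{gors}) proved that every avoidable formula with at most three variables is divisible by one of the following formulas or by its reversal:
\begin{gather*}
AA,\qquad ABA.BAB,\qquad ABCA.BCAB.CABC,\qquad ABCBA.CBABC,\\
ABCA.CABC.BCB,\qquad ABCA.BCAB.CBC,\qquad AB.AC.BA.CA.CB.
\end{gather*}
The first six are nice and the last is locked. Both properties are preserved by reversal, so this settles the first case.

Suppose now that all fragments of $f$ have length at most two. We use the reduction lemma of \cite{bem,zimin}. Regard a pattern as a single fragment, and suppose that $X_L$ and $X_R$ lie in different components of its adjacency graph. The lemma says that if deleting $X$ leaves an unavoidable or empty pattern, then the original pattern is unavoidable.

Delete such variables from $p$ one at a time for as long as possible, never deleting the isolated ones. The vertices belonging to isolated variables have degree at most one, so they do not affect which of the other vertices are connected. If only isolated variables remained at the end, $p$ would be unavoidable. So the process stops at a pattern whose formula $f'$ is locked. Since the fragments of $f$ have length at most two, each fragment of $f'$ is a factor of a fragment of $f$. Hence $f'$ divides $f$.
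\end{proof}

\section{Further Questions}

With Theorem \ref{t.zimin} no longer available, it is not clear that the winner of a pattern game can be computed at all.

\begin{q}
Is there an algorithm which decides, given $p$, whether Player 1 avoids $p$ in the $(1:1)$ game on some alphabet?
\end{q}

The formula of $p^*$ has five variables, and by Corollary \ref{c.small} at least four are needed.

\begin{q}
Is there an avoidable formula with four variables which Player 2 can force on every alphabet?
\end{q}

Our arguments for both players work equally well in all the $(1:t)$ games. A larger bias does give Player 2 a new resource, since he can find a common continuation of $t+1$ situations at once.

\begin{q}
Does the class of patterns which Player 1 can avoid in the $(1:t)$ game depend on $t$?
\end{q}

Finally, the constructions behind Theorems \ref{t.locked} and \ref{t.index} are both wasteful, and the bounds they give are very far apart.

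\begin{q}
How fast does the largest game index of a locked pattern of length $n$ grow with $n$? How many symbols does Player 1 need in order to avoid $AB.AC.BA.CA.CB$?
\end{q}

\end{document}
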